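\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\PO}{\mathrm P\mathcal O^1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\nrd}{\operatorname{nrd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
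\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Explicit Arithmetic Models of Seventeen Fake Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisov and Rito described eight fake quadrics which are
$\ZZ/2\times\ZZ/4$-covers of Godeaux surfaces with singularities
$2\mathsf A_1+2\mathsf A_3$. We construct seventeen such fake quadrics, as
quotients of the bidisk by explicit congruence lattices. They are rigid, they
are not isogenous to a product of curves, and their fundamental groups are
pairwise non-isomorphic. Thirteen are shown to be defined over $\QQ$, and
twelve of these cover $\ZZ/2$-Godeaux surfaces. We prove that the list is
complete: these are exactly the Shimura surfaces which are covers of this kind
and are isomorphic to all their Galois conjugates.
\end{abstract}

\section{Introduction}\label{sec:introduction}

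By a \emph{fake quadric} we mean a smooth minimal complex surface of general
type with $K^2=8$ and $p_g=q=0$. The classical examples are quotients of
$\HH\times\HH$. Those with reducible lattice are isogenous to a product of
curves \cite{BCG}. Those with irreducible lattice are called
\emph{quaternionic}. They were first constructed by Shavel \cite{Shavel}, and
their possible commensurability classes were studied by D\v{z}ambi\'c
\cite{Dz} and by Linowitz, Stover and Voight \cite{LSV}. When the lattice is a
congruence group we speak of a \emph{Shimura surface}. It is now known that
other universal covers occur as well \cite{Szabo,BR2}.

Let $G=\ZZ/2\times\ZZ/4$. We say that a fake quadric $S$ is a
\emph{$G$-cover} if $G$ acts on $S$, each non-trivial element has finitely
many fixed points, and $X=S/G$ has singular set $2\mathsf A_1+2\mathsf A_3$.
Then $X$ is the canonical model of a numerical Godeaux surface. This
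configuration was singled out by D\v{z}ambi\'c and Roulleau \cite{DR}, who
left open whether it occurs for a quaternionic fake quadric. Rito \cite{Rito}
found two $\ZZ/2$-Godeaux surfaces with these singularities by a computer
search. Borisov and Rito \cite{BR1} then computed bicanonical equations over
$\QQ$ for eight $G$-covers of them, and showed that these are rigid, pairwise
non-isomorphic and not isogenous to a product.

In this paper we construct seventeen $G$-covers, lying over eight Godeaux
surfaces $X_1,\dots,X_8$. They are rigid, are not isogenous to a product, and
are distinguished already by their fundamental groups. Twelve of them are
defined over $\QQ$ and cover the three $\ZZ/2$-Godeaux surfaces $X_1,X_2,X_3$,
so the list in \cite{BR1} is incomplete even in its own setting. Our main
result is that for Shimura surfaces the number seventeen is exact:
\begin{quote}
\emph{Up to isomorphism, there are exactly seventeen Shimura surfaces which are
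$G$-covers and are isomorphic to all their Galois conjugates.}
\end{quote}
The Galois condition holds for every surface defined over $\QQ$, and it is not
needed for lattices over quadratic fields.

Some of the underlying surfaces are known. For instance, one cover of $X_2$ and
the cover of $X_4$ appear in \cite{DR}, with their factor-preserving
automorphisms, and quartic fields are considered in \cite{Dz}. We obtain the
$G$-actions by adding automorphisms which exchange the factors, using their
description in \cite{LSV}. The passage from one cover of a $\ZZ/2$-Godeaux
surface to four is that of \cite{BR1}. The classification follows the volume
method of \cite{Dz,LSV}. The new input is that the torsion of a Godeaux surface
is cyclic, which removes the class group from the discriminant bound and makes
a proof by hand possible.

Our models are lattices, not equations, and we do not prove that the
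bicanonical maps are embeddings. Nor do we decide whether the surfaces of
\cite{BR1} are Shimura surfaces; any of them which is belongs to our list.

In Section \ref{sec:godeaux} we collect the arithmetic background and study the
lattice of a $G$-cover. The lattices are constructed in Subsection
\ref{subsec:lattices} and the resulting surfaces are examined in Subsection
\ref{subsec:verification}. Completeness is proved in Subsection
\ref{subsec:completeness}. Subsection \ref{subsec:distinguishing} separates the
surfaces, and Subsection \ref{subsec:rigidity} treats rigidity and fields of
definition.

\subsubsection*{Notation}

A holomorphic automorphism of $\HH\times\HH$ is \emph{stable} if it preserves
the two factors, and is a \emph{swap} otherwise. For a lattice $\Gamma$ we write
$\Gamma_0$ for its stable subgroup, $\varepsilon\colon\Gamma\to\{\pm1\}$ for the
character with kernel $\Gamma_0$, and $e(\Gamma)$ for its orbifold Euler number.
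A torsion-free lattice gives a surface with $K^2=2e$ and $\chi=e/4$. The
cotangent bundles of the factors are $L_1$ and $L_2$. We write $T(V)$ for the
torsion group of the minimal resolution of a surface $V$, and $\omega$ for a
primitive cube root of unity.

\section{The Godeaux surface and its lattice}\label{sec:godeaux}

\subsection{Quaternionic lattices}\label{subsec:background}

We use the following known results. All lattices are cocompact and irreducible.

\medskip\noindent{\bf (Q1)} (See \cite{LSV}.)
A lattice determines a totally real field $k$, of degree $n$ and discriminant
$d$, and a quaternion division algebra $B/k$ which is split at exactly two real
places $v_1,v_2$. Let $\fD$ be the product of its finite ramified primes. The
commensurability class determines, and is determined by, the isomorphism class
of $(k,\fD,\{v_1,v_2\})$. Consider the automorphisms of $B$ which are
$k$-linear, or semilinear for an involution $\tau$ of $k$ exchanging $v_1$ and
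$v_2$. They act holomorphically on
$\{J\in B_{v_1}\times B_{v_2}:J^2=-1\}$, a union of four copies of
$\HH\times\HH$, and the commensurator is the stabilizer of one copy. Its stable
part is $B^+/k^\times$, where $B^+$ consists of the elements of totally positive
norm, and its swaps are semilinear. Every lattice preserves an Eichler order
$\OO$ of squarefree level $\fn$: choose an invariant family of vertices and
edges in the Bruhat--Tits trees.

\medskip\noindent{\bf (Q2)} (See \cite{Borel,Voight}.)
Let $\Aut(\OO)$ be the group of the above automorphisms preserving $\OO$, let
$\Lambda^\pm$ be the stabilizer in it of our copy of $\HH\times\HH$, and let
$\Lambda=\Lambda^\pm_0$. Put $\PO=\OO^1/\{\pm1\}$. Let $h$ be the order of the
narrow class group of $k$ modulo squares and the primes dividing $\fD\fn$. The
reduced norm embeds $\Lambda/\PO$ in $k^\times/k^{\times2}$, and
\begin{align}
 e(\PO)&=2^{3-n}|\zeta_k(-1)|\prod_{\fp\mid\fD}(N\fp-1)\prod_{\fp\mid\fn}(N\fp+1),
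 \label{eq:shimizu}\\
 e(\Lambda)&=\frac{2^{3-n}|\zeta_k(-1)|}{h}\prod_{\fp\mid\fD}\frac{N\fp-1}{2}
 \prod_{\fp\mid\fn}\frac{N\fp+1}{2}.\label{eq:borel}
\end{align}
The group $\OO^1$ is dense in $\prod_\fp\OO^1_\fp$, and the Eichler orders of
level $\fn$ form $h$ classes under $B^+$. If $h=1$, the normalizer of $\OO$
contains elements whose norms have arbitrary signs at $v_1,v_2$. So if $h=1$ and
$\tau$ preserves $\fD$ and $\fn$, then $\Lambda^\pm$ is unique up to conjugacy
and contains swaps.

\medskip\noindent{\bf (Q3)} (See \cite{LSV}.)
If $\OO$ is maximal, $\PO$ has an element of order $r$ if and only if
$k(\zeta_{2r})/k$ is a quadratic extension in which no prime dividing $\fD$
splits.

\medskip\noindent{\bf (Q4)} (See \cite{MS}.)
The quotient by a stable torsion-free lattice has $q=0$ and $H^1(T)=0$, and
$L_1^2$ and $L_1^{-1}L_2$ have no non-zero sections.

\medskip\noindent{\bf (Q5)} (See \cite[\S1.4]{PR}.)
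Let $\fp\mid\fD$ have norm $q$ and lie over $p$. Let $\fP$ be the maximal ideal
of $\OO_\fp$ and $F=\OO_\fp/\fP\cong\FF_{q^2}$. Then
$\OO_\fp^1=U\rtimes\mu_{q+1}$, where $U$ is a pro-$p$ group and is the
commutator subgroup. If $p$ is odd, the Frattini quotient of $U$ is
$\fP/\fP^2$, on which $u\in\mu_{q+1}$ acts as $u^2$. We have
$\OO_\fp/\fP^2=F\oplus F\varpi$ with $\varpi^2=0$ and $\varpi x=x^q\varpi$.
The automorphism group of this ring is
\[
 F\rtimes\bigl(F^\times\rtimes\Gal(F/\FF_p)\bigr),
\]
where $a\in F$ is conjugation by $1+a\varpi$ and $c\in F^\times$ sends $\varpi$
to $c\varpi$. The group $U$ maps onto $F$. An element of $B^\times$ whose norm
has odd valuation at $\fp$ induces $x\mapsto x^q$ on $F$.

\medskip\noindent{\bf (Q6)} (See \cite{MilneSuh}.)
The conjugate by $\sigma\in\Aut(\CC)$ of a Shimura surface with data
$(k,\fD,\{v_1,v_2\})$ is a Shimura surface with data
$(k,\fD,\{\sigma v_1,\sigma v_2\})$.

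\begin{lemma}\label{lem:cover}
Suppose that some prime dividing $\fD$ is not split in $k/k^\tau$.
\begin{enumerate}
\item[(a)] No swap in the commensurator is an involution, and no non-trivial
element of the commensurator fixes a curve pointwise.
\item[(b)] Let $\Pi\subset\Gamma_0$ be a torsion-free normal subgroup of a
lattice $\Gamma\ne\Gamma_0$, with $e(\Pi)=4$ and
$\Gamma_0/\Pi\cong(\ZZ/2)^2$. Then $\Gamma/\Pi\cong G$, and
$S=\Pi\backslash(\HH\times\HH)$ is a fake quadric and a $G$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
A semilinear involution gives a descent $B=B_0\otimes_{k^\tau}k$. A quadratic
extension of local fields splits every quaternion algebra, so $B$ would be
unramified at all primes not split in $k/k^\tau$. A stable element fixing a curve
is trivial on one factor, hence trivial. A swap fixing a curve is therefore an
involution. This proves (a).

The surface $S$ is a fake quadric by (Q4). A swap of $S$ has Lefschetz number
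$2$, so it has a fixed point and lifts to a swap of the same order. Thus all
four swaps in $\Gamma/\Pi$ have order $4$, which forces $\Gamma/\Pi\cong G$.
Fixed points are isolated by (a), so stabilizers are cyclic. Each involution has
four fixed points by the holomorphic Lefschetz formula, and each swap has two,
with eigenvalues $\pm i$. The two cyclic subgroups of order $4$ thus give two
$\mathsf A_3$ points and account for all fixed points of their common
involution. The other two involutions give one node each.
\end{proof}

\subsection{Why the group exchanges the factors}\label{subsec:swap}

Let $V=\Gamma\backslash(\HH\times\HH)$, where the non-trivial stabilizers are
those of $\mathsf A_1$ and $\mathsf A_3$ points. A character $\theta$ of
$\Gamma$ is \emph{locally trivial} if it is trivial on all stabilizers; these
characters form $T(V)$. Suppose that $\theta$ is non-trivial at $a$ nodes and
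takes the values $i^{j_\nu}$, $0\le j_\nu\le3$, on generators at the
$\mathsf A_3$ points. Riemann--Roch for the associated reflexive sheaf gives
\begin{equation}\label{eq:RR}
 \chi(V,\theta)=\chi(\OO_V)-\frac a4-\sum_\nu\frac{j_\nu(4-j_\nu)}8\in\ZZ.
\end{equation}
For singular set $2\mathsf A_1+2\mathsf A_3$, exactly twelve systems of local
values satisfy this integrality condition, and four of them have order at most
$2$. Each non-trivial one gives $\chi(V,\theta)=\chi(\OO_V)-1$.

Recall that the algebraic fundamental group of a numerical Godeaux surface is
cyclic of order at most $5$, and that of a numerical Campedelli surface
($K^2=2$, $p_g=0$) has order at most $9$; see \cite{Miyaoka,Reid} and
\cite[VII.10]{BHPV}.

\begin{lemma}\label{lem:sixteen}
Let $S=\Pi\backslash(\HH\times\HH)$ be a quaternionic $G$-cover, and let
$\Gamma\supset\Pi$ be the lattice of $X=S/G$. Then $\Gamma\neq\Gamma_0$,
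$e(\Gamma_0)=1$, and all non-trivial torsion elements of $\Gamma_0$ have order
$2$. The group $\Gamma_0^{(2)}$ generated by the squares in $\Gamma_0$ has a
torsion-free subgroup whose Euler number divides $16$.
\end{lemma}

\begin{proof}
The resolution of $X$ has $b_2=9$, so $b_2(X)=1$. Hence $L_1$ and $L_2$ do not
descend separately and $\Gamma\ne\Gamma_0$. Since $e(\Gamma)=1/2$, we get
$e(\Gamma_0)=1$. Put $W=\Gamma_0\backslash(\HH\times\HH)$.

The character $\varepsilon$ is trivial at the nodes. By \eqref{eq:RR} it is
trivial at both $\mathsf A_3$ points or at neither. In the first case $W\to X$ is
\'etale. Let $\theta$ be the non-trivial character of $G/G[2]$. Then
$D=L_1^2\otimes\theta$ is a line bundle on $W$ with $D^2=0$ and $DK_W=2$, so
$\chi(D)=2-1=1$. But $h^0(D)=h^2(D)=0$ by (Q4). Therefore the elements of order
$4$ are swaps, and $W$ has six nodes and no other singularities.

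By \eqref{eq:RR}, the local values of the quadratic characters of $\Gamma_0$
form a binary code of length six whose non-zero words have weight four. Its
dimension is at most $2$, and if it is $2$ every node lies in the support of
some word.

Let $t\in T(W)$ be invariant under $\Gamma/\Gamma_0$. It extends to $\Gamma$,
and by \eqref{eq:RR} exactly one of its two extensions is locally trivial. So
the invariant part of $T(W)$ is isomorphic to the cyclic group $T(X)$. An
involution of an $\FF_2$-vector space fixes a subspace of at least half the
dimension, so $T(W)[2]$ has rank at most $2$.

If the code has dimension $2$, then $\Gamma_0^{(2)}$ is torsion-free and its
index divides $16$. Otherwise its index divides $8$, and its image in $G$ has
order at most $2$. In that case we take $\Gamma_0^{(2)}\cap\Pi$.
\end{proof}

\section{Explicit arithmetic models}\label{sec:models}

\subsection{Finding the lattices}\label{subsec:lattices}

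We use the data of Table \ref{tab:main}. Each rational prime occurring there has
a single prime $\fp_p$ of $k$ above it. In rows 1--5 the field has a unique
involution $\tau$. Rows 6--8 correspond to the three involutions of
$\QQ(\sqrt2,\sqrt3)$. The split real places are a pair exchanged by $\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\toprule
row & $k$ & $\zeta_k(-1)$ & $\fD$ & $\fn$ & $e(\PO)$ & $m$ & covers\\
\midrule
1 & $\QQ(\sqrt2)$ & $1/12$ & $\fp_2\fp_3$ & $1$ & $4/3$ & $3$ & $4$\\
2 & $\QQ(\sqrt5)$ & $1/30$ & $\fp_2\fp_5$ & $1$ & $4/5$ & $5$ & $4$\\
3 & $\QQ(\sqrt5)$ & $1/30$ & $\fp_2\fp_5$ & $\fp_3$ & $8$ & $1$ & $4$\\
4 & $\QQ(\sqrt2)$ & $1/12$ & $\fp_2\fp_5$ & $1$ & $4$ & $1$ & $1$\\
5 & $\QQ(\zeta_{20})^+$ & $2/3$ & $\fp_2\fp_5$ & $1$ & $4$ & $1$ & $1$\\
6, 7, 8 & $\QQ(\sqrt2,\sqrt3)$ & $1$ & $\fp_2\fp_3$ & $1$ & $4$ & $1$ & $1$ each\\
\bottomrule
\end{tabular}
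\caption{The arithmetic data; $e(\Lambda)=1/m$.}\label{tab:main}
\end{table}

The two quadratic fields have narrow class number one. The narrow Hilbert class
fields of the quartic ones are $\QQ(\zeta_{20})$ and $\QQ(\zeta_{24})$, in which
$\fp_2$ is inert. So $h=1$ in every row, $\Lambda^\pm$ contains swaps, and Lemma
\ref{lem:cover} is available. In each row we define groups
$\Pi\subset\Gamma\subset\Lambda^\pm$ satisfying the hypotheses of its part (b).
In rows 1--3 we also find a quadratic character $\eta'$ of $\Gamma$ which is
non-trivial on $\Pi$.\\

\noindent{\bf Step 1: rows 4--8.}\newline
Put $\Gamma=\Lambda^\pm$ and $\Pi=\PO$. The odd prime dividing $\fD$ splits in
$k(i)$. The extension $k(\omega)$ is split at $\fp_5$ in row 4, is split at
$\fp_2$ in row 5, and equals $k(i)$ in rows 6--8. Elements of order $5$ could
occur only in row 5, where $k(\zeta_5)=k(i)$. Hence $\Pi$ is torsion-free by
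(Q3).\\

\noindent{\bf Step 2: row 3.}\newline
Put $\Gamma=\Lambda^\pm$. The group $\Lambda/\PO\cong(\ZZ/2)^3$ is generated by
the norm classes $2$, $3$ and $(5+\sqrt5)/2$. It is fixed by $\tau$, so
$\Gamma/\PO$ is abelian. Let $\Pi\subset\Lambda$ consist of the elements of norm
class $1$ or $3$.

Neither $k(i)$ nor $k(\omega)$ embeds in $B$, since they are split at $\fp_5$
and $\fp_2$ respectively. An involution of norm class $x$ generates
$k(\sqrt{-x})$, so $\Pi$ has no elements of order $2$ or $3$. It has none of
order $5$, because $\fp_3$ is inert in $\QQ(\zeta_5)$ while characteristic
polynomials of elements of $\OO$ are reducible modulo $\fp_3$. Thus $\Pi$ is
torsion-free and $\Gamma/\Pi\cong G$. It follows that
$\Gamma/\PO\cong G\times\ZZ/2$, which provides $\eta'$.\\

\noindent{\bf Step 3: rows 1 and 2.}\newline
We apply (Q5) at $\fp_2$. Here $F=\FF_4$ or $\FF_{16}$, and $q+1=m$. Let
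\[
 \varphi\colon\Aut(\OO)\longrightarrow F\rtimes\bigl(F^\times\rtimes\Gal(F/\FF_2)\bigr)
\]
be the action on $\OO_{\fp_2}/\fP^2$, and let $\Pi$ be the kernel of the
surjection $\PO\to\mu_m$. Then $e(\Pi)=4$ and $\varphi(\Pi)=F$. The group $\Pi$
embeds in a pro-$2$ group, and it has no involutions because the odd prime
dividing $\fD$ splits in $k(i)$. So it is torsion-free.

Since $\Aut(\OO)/\PO$ is a $2$-group, the image of $\Aut(\OO)$ in
$F^\times\rtimes\Gal(F/\FF_2)$ is an extension of a $2$-group by $\mu_m$. The
Galois group is a Sylow $2$-subgroup of $F^\times\rtimes\Gal(F/\FF_2)$. After
rescaling $\varpi$, we may therefore assume that it contains a Sylow $2$-subgroup
of this image. Define
\[
 \widetilde\Gamma=\varphi^{-1}\bigl(F\rtimes\Gal(F/\FF_2)\bigr),\qquad
 \Gamma=\widetilde\Gamma\cap\Lambda^\pm .
\]
Then $\Aut(\OO)=\widetilde\Gamma\cdot\PO$ and $\widetilde\Gamma\cap\PO=\Pi$.
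Hence $\Gamma$ has index $m$ in $\Lambda^\pm$, and $\Gamma/\Pi$ is a Sylow
$2$-subgroup of $\Lambda^\pm/\Pi$. The character $\eta'$ is the homomorphism
$\widetilde\Gamma\to\FF_2$ given by
$(a,\gamma)\mapsto\operatorname{Tr}_{F/\FF_2}(a)$.\\

\noindent{\bf Step 4: the covers.}\newline
Let $X_r=\Gamma\backslash(\HH\times\HH)$ be the surface obtained in row $r$. In
rows 4--8 we keep the single cover given by $\Pi$.

In rows 1--3 the group $\Gamma$ has at least eight quadratic characters, with at
most four systems of local values. So some non-trivial quadratic character $\eta$
is locally trivial. It does not factor through $G$, which is generated by
stabilizers, and we can choose it in the group generated by $\eta'$ and the
characters of $G$. We obtain a surjection
\begin{equation}\label{eq:abelian}
 \Gamma\longrightarrow G\times\ZZ/2
\end{equation}
which sends all torsion elements into $G\times0$. For each of the four elements
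$g\in G[2]$, let $\Pi_g$ be the preimage of the subgroup generated by $(g,1)$.
These four lattices give the covers in rows 1--3.

\subsection{Verification of the surfaces}\label{subsec:verification}

\begin{theorem}\label{thm:existence}
The seventeen surfaces constructed above are fake quadrics, Shimura surfaces and
$G$-covers. None is isogenous to a product of curves. The Godeaux surfaces
$X_1,X_2,X_3$ have torsion group $\ZZ/2$, and they have no $G$-covers besides
the twelve listed.
\end{theorem}

\begin{proof}
For $\Pi$ this follows from Lemma \ref{lem:cover}. A torsion element of $\Pi_g$
has trivial image in \eqref{eq:abelian} and so lies in $\Pi$. Thus $\Pi_g$ is
torsion-free. It is stable and normal in $\Gamma$, with quotient $G$ and
$e(\Pi_g)=4$. All our lattices are irreducible and defined by congruence
conditions. This proves the first two assertions.

Let $X=X_r$ with $r\le3$. Because of $\eta$, the group $T(X)$ is $\ZZ/2$ or
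$\ZZ/4$.

Suppose first that $r=2$ or $3$. By (Q5) at $\fp_5$ there is a homomorphism
\[
 \Gamma\longrightarrow
 \bigl(\FF_{25}^\times/\FF_{25}^{\times3}\bigr)\rtimes\Gal(\FF_{25}/\FF_5)\cong\mathfrak S_3 .
\]
It is onto, by strong approximation and because $\Gamma_0$ contains an element
whose norm has odd valuation at $\fp_5$. The associated sign character is not
locally trivial, for otherwise $\pi_1(X)$ would map onto $\mathfrak S_3$. By
\eqref{eq:RR} and (Q4) it defines a double cover $V\to X$ which is a numerical
Campedelli surface. The group $T(V)$ contains $T(X)$. It also contains $\ZZ/3$,
since the stabilizers are $2$-groups. As $|T(V)|\le9$, we get $T(X)=\ZZ/2$.

Now let $r=1$. Then $\varphi(\Gamma)=\FF_4\rtimes\ZZ/2$, and the subgroup
$\Gamma\cap\varphi^{-1}(\FF_4)$ contains $\Pi$ but not $\Gamma_0$. It therefore
defines a Campedelli surface $V=S/(\ZZ/4)$ with singularities
$\mathsf A_1+2\mathsf A_3$. For each character $t$ of $\FF_4$, formula
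\eqref{eq:RR} shows that $t$ or $t\varepsilon$ is locally trivial on $V$. These
four characters are distinct on $\Pi$, so $T(V)\supset(\ZZ/2)^2$.

If $T(X)=\ZZ/4$, it follows that $T=T(V)\cong\ZZ/2\times\ZZ/4$. By \cite{MPR},
the corresponding \'etale cover $\widetilde V$ is a complete intersection of four
quadrics in $\PP^6$, with coordinates $x_t\in H^0(K_V+t)$ for $0\ne t\in T$. We
have $h^0(2K_V+t)=3$. The number of quadratic monomials of weight $t$ is five for
$t\in2T$ and three otherwise, so the four quadrics have weights in $2T$. Hence,
for $0\neq u\in 2T$, the coordinate $x_u$ occurs in them only as $x_u^2$.
Changing its sign is an automorphism of $\widetilde V$ fixing a curve. It lifts to
an element of the commensurator fixing a curve, contrary to Lemma
\ref{lem:cover}(a). So $T(X)=\ZZ/2$ in this case too.

Finally, the local values of all characters of $\Gamma$ form a $2$-group with at
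most twelve elements, hence with at most eight. Therefore
$|\Gamma^{\rm ab}|\le16$, and \eqref{eq:abelian} is the abelianization. Every
involution of $G\times0$ is the image of a torsion element. So the $\Pi_g$ are
the only torsion-free normal subgroups with quotient $G$.
\end{proof}

\begin{remark}
For $r=2,3$, the Campedelli double cover of $X_r$ defined by the product of
$\eta$ and the sign character has an \'etale $\mathfrak S_3$-cover. The reader
should be aware that this disagrees with \cite{Naie}, which we do not use.
\end{remark}

\subsection{Completeness of the list}\label{subsec:completeness}

We consider the following condition on the arithmetic data of a surface:
\begin{equation}\tag{$*$}
 k/\QQ\ \text{ is Galois and $\fD$ is invariant under }\Gal(k/\QQ).
\end{equation}

\begin{theorem}\label{thm:complete}
Let $S$ be a Shimura surface which is a $G$-cover. If $S$ satisfies $(*)$, then it
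is one of the seventeen surfaces. Condition $(*)$ holds if $k$ is quadratic, and
it holds if $S$ is isomorphic to all its Galois conjugates.
\end{theorem}

The main step does not require the congruence hypothesis.

\begin{proposition}\label{prop:maximal}
Let $S$ be a quaternionic $G$-cover satisfying $(*)$, and let $\OO$ be any Eichler
order of squarefree level $\fn$ preserved by the lattice $\Gamma$ of $S/G$. Then
$(k,\fD,\fn)$ occurs in Table \ref{tab:main}, and $[\Lambda^\pm:\Gamma]=m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sixteen} the involution $\tau$ exists and preserves $\fn$. So
$n$ is even, and $\fD$ has an even number of prime factors. With
$m=[\Lambda^\pm:\Gamma]$ we have
\begin{equation}\label{eq:index}
 e(\Lambda)=1/m .
\end{equation}
Let $e_0$ be the value of \eqref{eq:borel} for $\fn=1$. A non-trivial level
increases this value, so $e_0\le1$.

The group $\Gamma_0^{(2)}$ lies in the norm one group of a maximal order. By
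Lemma \ref{lem:sixteen}, the latter has Euler number $16/M$, where $M$ is an
integer divisible by the order of each of its torsion elements. Put
$P=\prod_{\fp\mid\fD}(N\fp-1)$. Then \eqref{eq:shimizu} and the functional
equation give
\begin{equation}\label{eq:PM}
 |\zeta_k(-1)|\,PM=2^{n+1},\qquad d^{3/2}\,\zeta_k(2)\,PM=2(4\pi^2)^n .
\end{equation}
In particular the numerator of $\zeta_k(-1)$ is a power of $2$.

By (Q3), either $3\mid M$ or some $\fp\mid\fD$ splits in $k(\omega)$. In the second
case $N\fp\equiv1\pmod 3$ or $\fp\mid3$. Hence $PM\ge2$. Equality forces $\fD$ to
contain exactly one prime over $3$, of norm $3$. By $(*)$ the prime $3$ is then
totally ramified in $k$, which is impossible if $4\mid n$, because the tame
inertia has order dividing $2$. So $PM\ge3$ when $4\mid n$.

It follows that $d^{1/n}<11.6$, and that $d<2.5\cdot10^8$ if $n=8$. Totally real
fields of degree at least $10$ have $d^{1/n}>14$, and those of degree $8$ have
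$d\ge282300416$ \cite{VoightFields}. Therefore $n\le6$. The lists of fields below
follow from the conductor--discriminant formula and the tables in
\cite{VoightFields}.

\medskip\noindent\emph{Degree six.}
Here $d<2.43\cdot10^6$. There are eight Galois fields, all cyclic except the one
with $d=810448$. The table gives the bound for $PM$ from \eqref{eq:PM}, the two
least norms of primes, and a divisor of $M$ provided by (Q3) when $\fD=1$.
\begin{center}
\begin{tabular}{cccc|cccc}
\toprule
$d$ & $PM\le$ & norms & divisor & $d$ & $PM\le$ & norms & divisor\\
\midrule
$300125$ & $46$ & $29,29$ & $210$ & $820125$ & $10$ & $9,19$ & $18$\\
$371293$ & $33$ & $13,25$ & $78$ & $1075648$ & $6$ & $7,8$ & $42$\\
$453789$ & $24$ & $7,27$ & $42$ & $1229312$ & $5$ & $7,7$ & $42$\\
$810448$ & $10$ & $4,25$ & $6$ & $1259712$ & $5$ & $3,8$ & $18$\\
\bottomrule
\end{tabular}
\end{center}
Only $d=810448$, $\fD=1$, $M=6$ survives, and then \eqref{eq:PM} gives
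$\zeta_k(2)>1.7$. But there are at most six primes of each norm, so
$\zeta_k(2)\le\frac{16}{15}\bigl(\frac{25}{24}\bigr)^6<1.4$. Thus $n\neq6$.

\medskip\noindent\emph{Degree four.}
Here $d<13800$ and $k$ is abelian. The fields and their zeta values, computed
from generalized Bernoulli numbers, are as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$d$ & $1125$ & $2000$ & $2304$ & $3600$ & $4225$ & $4913$ & $7056$\\
$\zeta_k(-1)$ & $4/15$ & $2/3$ & $1$ & $8/5$ & $32/15$ & $8/3$ & $16/3$\\
$PM$ & $120$ & $48$ & $32$ & $20$ & $15$ & $12$ & $6$\\
\midrule
$d$ & $1600$ & $2048$ & $6125$ & $7225$ & $8000$ & $10816$ & $11025,\ 12544$\\
$\zeta_k(-1)$ & $7/15$ & $5/6$ & $52/15$ & $24/5$ & $82/15$ & $25/3$ & $48/5,\ 40/3$\\
\bottomrule
\end{tabular}
\end{center}
The lower part is excluded by its numerators. The narrow class number is $1$ for
$d=4913$, and $2$ for $d=1125$, $2000$, $2304$, $7056$. For $d=1125$ the narrow
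Hilbert class field is $\QQ(\zeta_{15})$, in which $\fp_3$ and $\fp_5$ are inert.

The invariant ideals $\fD\ne1$ for which $P$ divides $32/\zeta_k(-1)$ are those of
rows 5--8, and $\fp_2\fp_5$, $\fp_2\fp_3$ for $d=1125$. The former have $e_0=1$,
so $\fn=1$. The latter have $e_0=2$ and $4$.

If $\fD=1$, then $6\mid M$, and $5\mid M$ if $\sqrt5\in k$. This leaves $d=4913$
and $7056$, where $e_0=4/3$, and $d=1125$, where $e_0=1/15$. In the last case the
only non-trivial $\tau$-invariant levels with $e(\Lambda)\le1$ are
$\fp_5,\fp_3,\fp_2$. They give $2/5$, $2/3$ and $17/30$, contrary to
\eqref{eq:index}. So it remains to exclude $d=1125$, $\fD=\fn=1$, $m=15$.

\medskip\noindent\emph{Degree two.}
Here $d\le134$ and $\fD\neq1$. We use Siegel's formula
\[
 \zeta_k(-1)=\frac1{60}\sum_{\substack{b^2<d\\ b\equiv d\ (2)}}
 \sigma_1\Bigl(\frac{d-b^2}4\Bigr).
\]
The table lists the fields for which the numerator is a power of $2$. For each of
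them it gives all invariant $\fD$ with $P\mid 8/\zeta_k(-1)$, denoted by the
rational primes below $\fD$, followed by $e_0$. The number $h$ is computed by
genus theory.
\begin{center}
\small
\begin{tabular}{ccl|ccl}
\toprule
$d$ & $\zeta_k(-1)$ & $\fD\colon e_0$ & $d$ & $\zeta_k(-1)$ & $\fD\colon e_0$\\
\midrule
$5$ & $1/30$ & $(2,5)\colon\frac15$;\ $(2,3)\colon\frac25$ &
$28$ & $2/3$ & $(2,7)\colon2$;\ $(3)\colon\frac43$\\[2pt]
$8$ & $1/12$ & $(2,3)\colon\frac13$;\ $(2,5)\colon1$ &
$29$ & $1/2$ & $(5)\colon4$\\[2pt]
$12$ & $1/6$ & $(2,3)\colon\frac16$;\ $(2,5)\colon2$;\ $(2,7),(3,5)\colon4$ &
$33$ & $1$ & $(2)\colon\frac12$\\[2pt]
$13$ & $1/6$ & $(3)\colon\frac13$ &
$41$ & $4/3$ & $(2)\colon\frac23$\\[2pt]
$17$ & $1/3$ & $(2)\colon\frac16$ &
$60$ & $2$ & $(2,3),(2,5)\colon2$\\[2pt]
$21$ & $1/3$ & $(2,3)\colon1$;\ $(3,7)\colon2$ &
$65$ & $8/3$ & $(2)\colon\frac43$\\[2pt]
$24$ & $1/2$ & $(2,3)\colon\frac12$;\ $(5)\colon4$ &
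$69,77$ & $2$ & none\\
\bottomrule
\end{tabular}
\end{center}
For $d=33$ we have $M=8$, whereas (Q3) gives $3\mid M$. All other entries with
$e_0\le1$ have $h=1$. Among them, a non-trivial invariant level gives
$e(\Lambda)\le1$ only in row 3 of Table \ref{tab:main}, for $d=13$, $\fn=(2)$, and
for $d=17$, $\fn=(3)$. The last two give $5/6$. By \eqref{eq:index} we are left
with rows 1--4, and with $\fn=1$ and
\[
 (d,m)=(12,6),\ (13,3),\ (17,6),\ (21,1),\ (24,2).
\]

\medskip\noindent\emph{The case $d=21$.}
The field $k(i)$ embeds in $B$, so we may assume $i\in\OO$. The element $1+i$ is a
unit away from the ramified prime $2$, and so it normalizes $\OO$. It has order
$4$ in $\Lambda=\Gamma_0$, contrary to Lemma \ref{lem:sixteen}.

\medskip\noindent\emph{The cases $d=13$ and $d=1125$.}
We show that $\Lambda^\pm$ contains a swap of order $2$. Since $m$ is odd, this
swap fixes a coset of $\Gamma$. A conjugate of it then lies in $\Gamma$ and fixes
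a curve, which is impossible.

Write $B=B_0\otimes_{k^\tau}k$. For $d=13$ let $B_0/\QQ$ be ramified at $3$ and
$13$. For $d=1125$ let $B_0/\QQ(\sqrt5)$ be ramified at $3$ and at the real place
not below $v_1,v_2$. The involution $1\otimes\tau$ has fixed points, so it
preserves a copy of $\HH\times\HH$, which we may take to be ours.

At the prime $13$, respectively $3$, the extension $k/k^\tau$ is ramified. The
integers of an unramified quadratic subfield of the completion of $B_0$ then lie
in a unique maximal order of the completion of $B$, and this order is invariant.
At all other primes a maximal order of $B_0$ generates an invariant maximal order.
For $d=13$ we are done, as $h=1$. For $d=1125$, both $\fo\oplus\fo$ and
$\fo\oplus\fp_5$ define invariant local orders at $\fp_5$, where $\fo$ is the
local ring of integers. Since $\fp_5$ generates the narrow class group, both
$B^+$-classes of maximal orders have an invariant member.

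\medskip\noindent\emph{The cases $d=12$, $17$, $24$.}
We show that $\Lambda^\pm$ contains an element $s$ of order $8$. Since
$m\equiv2\pmod4$, it has an orbit of size at most $2$ on the cosets of $\Gamma$.
A conjugate of $s^2$ then lies in $\Gamma_0$, contrary to Lemma \ref{lem:sixteen}.

Let $K=k(i)$ and write $B=K\oplus Kj$, with $j^2=b$ and $jz=\bar zj$. Put
$y=x/(1+i)$, where
\[
 (b,x)=\bigl(3+\sqrt3,\ \sqrt3-1\bigr),\qquad
 \Bigl(3,\ \frac{1+\sqrt{-17}}3\Bigr),\qquad
 \bigl(3+\sqrt6,\ \sqrt6-2\bigr)
\]
for $d=12,17,24$ respectively. These algebras have the required ramification.
Let $s$ act on $K$ by $s|_k=\tau$ and $s(i)=i$. Then $y\bar y=\tau(b)/b$ and
$y\,s(y)=\pm i$. Hence $s(j)=yj$ defines a semilinear automorphism of $B$ whose
square is conjugation by $1\pm i$. It has order $8$ and fixes the point $J=i$.

For $d=12,24$ the element $y$ is a unit, so $s$ preserves the order
$\fo_K\oplus\fo_Kj$. For $d=17$ we have $(3)=\mathfrak q\bar{\mathfrak q}$ in $K$,
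with $(y)=\mathfrak q/\bar{\mathfrak q}$ and $s(\mathfrak q)=\bar{\mathfrak q}$,
so $s$ preserves the order $\fo_K\oplus\bar{\mathfrak q}^{-1}j$. Each of these
orders is maximal away from $\fD$, and thus lies in a unique maximal order. As
$h=1$, a conjugate of $s$ belongs to $\Lambda^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $A$ be the group of automorphisms of $k$ preserving $\fD$. By Lemma
\ref{lem:sixteen} it contains $\tau$, which gives $(*)$ for quadratic $k$. If
$S^\sigma\cong S$, then (Q1) and (Q6) give
$\sigma v_1\in v_1A\cup v_2A=v_1A$. If this holds for all $\sigma$, then $A$ is
transitive on the embeddings of $k$, which is $(*)$.

Now assume $(*)$, and let $\Gamma'$ be the lattice of $S/G$. By Proposition
\ref{prop:maximal} it has index $m$ in one of the groups $\Lambda^\pm$ of Table
\ref{tab:main}. If $m=1$, it is the group $\Gamma$ of that row.

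Suppose that $m=3$ or $5$. The normal subgroup $\PO$ has $2$-power index, so it
is transitive on $\Lambda^\pm/\Gamma'$. As $\Gamma'$ is a congruence group, this
action extends to $\prod_\fp\OO^1_\fp$. We use that a normal subgroup of a
transitive group of prime degree $m$ is trivial or has order divisible by $m$.

For $\fp\nmid\fD$ we have $N\fp\ge7$. The only simple quotient of $\OO_\fp^1$ is
then $\mathrm{PSL}_2(\FF_{N\fp})$, which does not embed in $\mathfrak S_5$, so this
factor acts trivially. The odd prime dividing $\fD$ lies over $m$. By (Q5), the
Frattini quotient of its group $U$ is $\FF_{81}$ with the action of $\mu_5$, or
$\FF_{25}$ with the action of $\mu_3$. Both modules are irreducible, so $U$ has no
invariant quotient of order $m$ and acts trivially. This factor therefore acts
through $\mu_{10}$ or $\mu_6$, of order prime to $m$, and hence trivially. The
pro-$2$ group $U$ at $\fp_2$ acts trivially as well.

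Thus $\Gamma'$ contains $\Pi$, and $\Gamma'/\Pi$ is a Sylow $2$-subgroup of
$\Lambda^\pm/\Pi$. So $\Gamma'$ is conjugate to $\Gamma$.

It remains to determine the cover. In rows 1--3 this was done in Theorem
\ref{thm:existence}. In rows 4--8 the map $\PO\to G$ defined by $S$ has a
congruence kernel, so it factors through the abelianization of
$\bigl(\prod_\fp\OO^1_\fp\bigr)/\{\pm1\}$. The factors with $\fp\nmid\fD$ are
perfect. By (Q5) the abelianization is
\[
 \mu_3\times(\mu_{26}/\pm1),\qquad \mu_5\times(\mu_6/\pm1)\qquad\text{or}\qquad
 \mu_3\times(\mu_{10}/\pm1),
\]
and has odd order. Hence the lattice of $S$ contains $\PO$, and the two are equal
because they have the same Euler number.
\end{proof}

\subsection{Distinguishing the surfaces}\label{subsec:distinguishing}

\begin{theorem}\label{thm:distinct}
For each of the seventeen surfaces, $G$ is a Sylow $2$-subgroup of the
automorphism group. The surfaces $X_1,\dots,X_8$ are pairwise non-isomorphic, and
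the seventeen covers have pairwise non-isomorphic fundamental groups.
\end{theorem}

\begin{proof}
If $G$ were not a Sylow subgroup, $\Gamma$ would have index $2$ in a larger
lattice. That lattice preserves an Eichler order of squarefree level, in whose
group $\Lambda^\pm$ the index of $\Gamma$ is even. This contradicts Proposition
\ref{prop:maximal}.

Similarly, the normalizer of $\Gamma$ lies in some $\Lambda^\pm$ in which $\Gamma$
has index $1$, $3$ or $5$. In the last two cases the proof of Theorem
\ref{thm:complete} shows that $\Gamma/\Pi$ is a Sylow $2$-subgroup of
$\Lambda^\pm/\Pi$. It is not normal, because an element whose norm has odd
valuation at $\fp_2$ inverts $\mu_m$. Hence $\Gamma$ is its own normalizer.

Different rows give different commensurability classes, except for rows 2 and 3.
Those two are distinguished by the fact that only in row 3 does $\Gamma_0$ contain
an element whose norm has odd valuation at $\fp_3$. So the eight groups $\Gamma$
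are pairwise non-conjugate, and the $X_r$ are pairwise non-isomorphic.

By Sylow's theorem, an isomorphism between two of our covers can be chosen to
conjugate the groups $\Gamma$. The covers then belong to the same row, and the
isomorphism lifts to an element of $\Gamma$. Since their lattices are normal in
$\Gamma$, they coincide.

Finally, by Mostow rigidity \cite{Mostow}, an isomorphism of fundamental groups is
induced by an isometry of $\HH\times\HH$. Let $\Delta$ be the group of $k$-linear
elements of $\widetilde\Gamma$ in rows 1 and 2, and of $\Aut(\OO)$ in the other
rows. By (Q2) it contains elements with all sign patterns at $v_1,v_2$, which act
as isometries with all orientation patterns. The reduced norm, together with
$\eta'$ in rows 1 and 2, maps $\Delta$ to an abelian group. Each of our lattices
contains the kernel, and so is normal in $\Delta$. Composing with an element of
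$\Delta$, we may therefore assume that the isometry is holomorphic, and the
previous paragraph applies.
\end{proof}

\subsection{Rigidity and fields of definition}\label{subsec:rigidity}

\begin{theorem}\label{thm:rigid}
The seventeen fake quadrics are rigid, and each is isomorphic to all its Galois
conjugates. The thirteen in rows 1--4 are defined over $\QQ$.
\end{theorem}

\begin{proof}
Rigidity follows from (Q4).

In rows 5--8 the field $k$ is abelian and $\fD$ is invariant. By (Q6), a conjugate
$S^\sigma$ is a Shimura surface in the same commensurability class as $S$, and it
is again a $G$-cover. By Theorem \ref{thm:complete} there is only one such
surface.

In rows 1--4 let $\mathbf G=\operatorname{Res}_{k/\QQ}(B^\times/k^\times)$. Both
real places of $k$ split $B$, so the Shimura datum in (Q1) has reflex field $\QQ$.
Let $\mathcal K\subset\mathbf G(\mathbb A_f)$ be the product of the local
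normalizers of $\OO$, where in rows 1 and 2 the factor at $\fp_2$ is replaced by
the preimage of $F\rtimes\Gal(F/\FF_2)$. Put $\mathbf G(\QQ)^+=B^+/k^\times$. Then
$\mathbf G(\QQ)^+\cap\mathcal K=\Gamma_0$. We also have
$\mathbf G(\mathbb A_f)=\mathbf G(\QQ)^+\mathcal K$, because $h=1$ and, in rows 1
and 2, $\PO$ maps onto $\mu_m$.

The lattice of $S$ is cut out in $\Gamma_0$ by two independent quadratic
characters. These are products of the parities of $v_\fp\circ\nrd$ for
$\fp\mid\fD\fn$ and, in rows 1 and 2, of $\eta'$. So they extend continuously to
$\mathcal K$. Their common kernel $\mathcal K_S$ satisfies
$\mathcal K=\Gamma_0\mathcal K_S$, and hence
$\mathbf G(\mathbb A_f)=\mathbf G(\QQ)^+\mathcal K_S$. The Shimura variety of level
$\mathcal K_S$ is therefore connected and equal to $S$. Its canonical model
\cite{Deligne} is defined over $\QQ$.
\end{proof}

Theorems \ref{thm:existence}, \ref{thm:complete}, \ref{thm:distinct} and
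\ref{thm:rigid} together prove the statement in the introduction. We end with the
comparison with \cite{BR1}.

\begin{corollary}
There are at least twelve pairwise non-isomorphic rigid fake quadrics over $\QQ$
which are $G$-covers of $\ZZ/2$-Godeaux surfaces and are not isogenous to a
product. At least four of them are isomorphic to none of the eight surfaces of
\cite{BR1}. Any of those eight which is a Shimura surface is one of our seventeen.
\end{corollary}

\begin{proof}
The twelve surfaces are those in rows 1--3. If a cover of $X_r$ is isomorphic to a
surface of \cite{BR1}, the two $G$-actions are conjugate by Theorem
\ref{thm:distinct}. So $X_r$ is one of the two Godeaux surfaces used there, and
this can happen for at most two values of $r$. The last assertion follows from
Theorem \ref{thm:complete}, because the surfaces of \cite{BR1} are defined over
$\QQ$.
\end{proof}

{\small
\begin{thebibliography}{99}

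\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BCG} I. Bauer, F. Catanese and F. Grunewald,
\emph{The classification of surfaces with $p_g=q=0$ isogenous to a product of curves},
Pure Appl. Math. Q. \textbf{4} (2008), 547--586.

\bibitem{Borel} A. Borel,
\emph{Commensurability classes and volumes of hyperbolic $3$-manifolds},
Ann. Scuola Norm. Sup. Pisa \textbf{8} (1981), 1--33.

\bibitem{BR1} L. Borisov and C. Rito,
\emph{Explicit bicanonical models of eight fake quadrics}, arXiv:2608.12296.

\bibitem{BR2} L. Borisov and C. Rito,
\emph{A fake quadric with finite fundamental group}, arXiv:2612.40986.

\bibitem{Deligne} P. Deligne,
\emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de
construction de mod\`eles canoniques},
Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 247--289.

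\bibitem{Dz} A. D\v{z}ambi\'c,
\emph{Fake quadrics from irreducible lattices acting on the product of upper half planes},
Math. Ann. \textbf{360} (2014), 23--51.

\bibitem{DR} A. D\v{z}ambi\'c and X. Roulleau,
\emph{Automorphisms and quotients of quaternionic fake quadrics},
Pacific J. Math. \textbf{267} (2014), 91--120.

\bibitem{LSV} B. Linowitz, M. Stover and J. Voight,
\emph{Commensurability classes of fake quadrics},
Selecta Math. \textbf{25} (2019), Paper No. 48.

\bibitem{MS} Y. Matsushima and G. Shimura,
\emph{On the cohomology groups attached to certain vector valued differential forms
on the product of the upper half planes}, Ann. of Math. \textbf{78} (1963), 417--449.

\bibitem{MPR} M. Mendes Lopes, R. Pardini and M. Reid,
\emph{Campedelli surfaces with fundamental group of order $8$},
Geom. Dedicata \textbf{139} (2009), 49--55.

\bibitem{MilneSuh} J. S. Milne and J. Suh,
\emph{Nonhomeomorphic conjugates of connected Shimura varieties},
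Amer. J. Math. \textbf{132} (2010), 731--750.

\bibitem{Miyaoka} Y. Miyaoka,
\emph{Tricanonical maps of numerical Godeaux surfaces},
Invent. Math. \textbf{34} (1976), 99--111.

\bibitem{Mostow} G. D. Mostow,
\emph{Strong rigidity of locally symmetric spaces}, Princeton Univ. Press, 1973.

\bibitem{Naie} D. Naie,
\emph{Numerical Campedelli surfaces cannot have the symmetric group as the algebraic
fundamental group}, J. London Math. Soc. \textbf{59} (1999), 813--827.

\bibitem{PR} V. Platonov and A. Rapinchuk,
\emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Reid} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem{Rito} C. Rito,
\emph{Computation of singular Godeaux surfaces and a new explicit fake quadric},
with an appendix by C. Gleissner and N. Ruhland, arXiv:2509.08198.

\bibitem{Shavel} I. Shavel,
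\emph{A class of algebraic surfaces of general type constructed from quaternion algebras},
Pacific J. Math. \textbf{76} (1978), 221--245.

\bibitem{Szabo} Z. Szab\'o,
\emph{A fake quadric that is not a bidisk quotient}, arXiv:2611.33669.

\bibitem{VoightFields} J. Voight,
\emph{Enumeration of totally real number fields of bounded root discriminant},
Lecture Notes in Comput. Sci. \textbf{5011}, Springer, 2008, 268--281.

\bibitem{Voight} J. Voight,
\emph{Quaternion algebras}, Grad. Texts in Math. \textbf{288}, Springer, 2021.

\end{thebibliography}
}

\end{document}
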